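\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{maina}{Theorem A}
\newtheorem*{mainb}{Theorem B}
\newtheorem*{mainc}{Theorem C}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\intr}{int}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{The Space Form Problem for Virtually Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $n\ge5$ be odd. We show that a finitely generated virtually free group is the fundamental group of a closed orientable $n$-manifold with $(n-2)$-connected universal cover if and only if its non-trivial elements of finite order have finite centralisers and each of its finite subgroups acts freely on $S^n$. This extends the theorem of Madsen, Thomas and Wall from finite groups to virtually free groups. We also determine which fundamental triples are realised by these manifolds. As a consequence, the decomposition of $3$-manifolds into aspherical manifolds, space forms and copies of $S^1\times S^2$ has an analogue in dimension $n$, up to homotopy, exactly when $n+1$ is a power of $2$. The main tool is a new operation, the sum of manifolds along a finite subgroup.
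\end{abstract}

\section{Introduction}\label{sect:intro}

A classification of manifolds by way of Poincar\'e duality complexes has two halves. One must describe the homotopy types of the complexes, and one must decide which of them contain a manifold. This paper concerns the second half, for PD$^n$-complexes with $(n-2)$-connected universal cover.

The first half is well developed. Hendriks \cite{He} showed that a PD$^3$-complex is determined by its \emph{fundamental triple} $(G,\omega,\mu)$, where $G$ is the fundamental group, $\omega$ the orientation character and $\mu\in H_3(G;\Z^\omega)$ the image of the fundamental class. Turaev \cite{Tu} found which triples occur, and proved that free product decompositions of $G$ come from connected sums.

For PD$^n$-complexes with $(n-2)$-connected universal cover, Hendriks' theorem was extended by Baues and Bleile \cite{BaB}, and Turaev's theorems by Bleile and Bokor \cite{BB}. Following Crisp's work in dimension $3$ \cite{Cr}, Bleile, Bokor and Hillman \cite{BBH} then showed that, for odd $n$, an orientable complex of this kind is a connected sum of aspherical complexes and complexes with virtually free fundamental group.

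So in odd dimensions the manifold question has two cases. The aspherical case is Wall's problem on Poincar\'e duality groups, to which we add nothing. The virtually free case contains the topological spherical space form problem, which is the case of finite $G$. Building on work of Swan, Milnor, Lee and Petrie, Madsen, Thomas and Wall \cite{MTW2,MTW3} proved that a finite group acts freely on some sphere if and only if, for all primes $p$, its subgroups of order $p^2$ or $2p$ are cyclic. See \cite{Ham} for a survey, and \cite{HP} for the related problem of manifolds whose universal cover has the homotopy type of a single sphere.

Much less has been known for infinite $G$. Hillman \cite{Hi} constructed indecomposable PD$^3$-complexes with infinitely many ends, but the Sphere Theorem prevents them from being manifolds. If $G$ is free and $n\ge5$, the only orientable manifolds are connected sums of copies of $S^1\times S^{n-1}$ \cite{GS,KL}. The indecomposable manifolds with infinitely many ends found in \cite{BBH} have even dimension, and we know of no earlier orientable example in odd dimensions.

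We reduce the virtually free case completely to the finite case, in each odd dimension $n\ge5$. Manifolds and actions are topological unless they are said to be smooth.

\begin{maina}
Let $n\ge5$ be odd and let $G$ be a finitely generated virtually free group. Then $G$ is the fundamental group of a closed orientable $n$-manifold with $(n-2)$-connected universal cover if and only if
\begin{itemize}
\item[(a)] every non-trivial element of finite order in $G$ has finite centraliser, and
\item[(b)] every finite subgroup of $G$ acts freely on $S^n$.
\end{itemize}
If \emph{(a)} holds and every finite subgroup acts freely and smoothly on a homotopy $n$-sphere, then the manifold may be chosen smooth.
\end{maina}

The universal cover of such a manifold is the complement in $S^n$ of the empty set, two points or a Cantor set. When the dimension is allowed to vary, the criterion becomes purely group theoretic.

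\begin{cor}\label{cor:mtw}
A finitely generated virtually free group is the fundamental group of a closed orientable smooth $n$-manifold with $(n-2)$-connected universal cover, for some odd $n\ge5$, if and only if it satisfies \emph{(a)} and, for all primes $p$, its subgroups of order $p^2$ or $2p$ are cyclic.
\end{cor}

To describe the homotopy types, write $G$ as the fundamental group of a reduced finite graph of finite groups. A \emph{compatible family} consists of an oriented $n$-dimensional spherical space form $M_v$ with fundamental group $G_v$, for each vertex $v$, such that, for each edge $e$, the classes of the space forms at the two ends of $e$ have the same transfer $\mu_e\in H_n(G_e;\Z)$. Its \emph{class} is
\[
   \sum_v [M_v]-\sum_e\mu_e\ \in\ H_n(G;\Z).
\]

\begin{mainb}
Let $n\ge5$ be odd, let $G$ be as above and take $\mu\in H_n(G;\Z)$. Then $(G,0,\mu)$ is the fundamental triple of a closed $n$-manifold with $(n-2)$-connected universal cover if and only if $G$ satisfies \emph{(a)} and $\mu$ is the class of a compatible family. In that case $\mu$ determines each $[M_v]$, and if the $M_v$ are smooth then the manifold may be chosen smooth.
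\end{mainb}

Thus a PD$^n$-complex in this class is homotopy equivalent to a manifold as soon as (a) holds and its class is assembled from classes of space forms. There is no further finiteness or surgery obstruction.

Our last theorem allows arbitrary fundamental groups.

\begin{mainc}
Let $n\ge5$ be odd.
\begin{itemize}
\item[(i)] The fundamental groups of the closed orientable $n$-manifolds with $(n-2)$-connected universal cover are the free products $G_0*G_1*\dots*G_m$, $m\ge0$, in which $G_0$ is a finitely generated virtually free group satisfying \emph{(a)} and \emph{(b)}, and $G_1,\dots,G_m$ are fundamental groups of closed orientable aspherical $n$-manifolds.
\item[(ii)] If $n+1$ is a power of $2$, every such manifold is homotopy equivalent to a connected sum of aspherical manifolds, spherical space forms and copies of $S^1\times S^{n-1}$.
\item[(iii)] If $n+1$ is not a power of $2$, there is such a manifold which is smooth and whose fundamental group has infinitely many ends but is not a non-trivial free product.
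\end{itemize}
\end{mainc}

For instance, there is a closed smooth $5$-manifold with $\pi_2=\pi_3=0$ and fundamental group
\[
   (\Z/7\rtimes\Z/3)*_{\Z/3}(\Z/7\rtimes\Z/3).
\]

An ordinary connected sum cuts a sphere into two discs and deletes these from two manifolds. We cut a space form into two handlebodies instead. The middle homology of the resulting sum is governed by linking numbers between lifts of the handlebodies, and condition (a) lets us make the matrix of linking numbers nilpotent. The finger moves used for this come from Wall's realisation of surgery obstructions \cite[Theorem 5.8]{W}, and nilpotence plays a similar part in Cappell's splitting theory \cite{Ca}. We compute no surgery obstruction over an infinite group.

Section \ref{sect:notation} collects the results that we quote. Section \ref{sect:necessity} proves the necessity of the conditions in Theorems A and B.

Section \ref{sect:families} analyses the groups and selects the space forms. Section \ref{sect:sum} constructs the sum along a finite subgroup.

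Section \ref{sect:sufficiency} completes the proofs of Theorems A and B, and Section \ref{sect:connsum} proves Theorem C.

\section{Background and Notation}\label{sect:notation}

\subsection{}
Throughout, $n=2k+1\ge5$, and homology has integer coefficients unless others are shown. We call a closed, connected, oriented $n$-manifold $M$ \emph{admissible} if its universal cover $\wt M$ is $(n-2)$-connected. We write $[M]$ both for the fundamental class and for its images in group homology.

By \cite{BaB}, two oriented PD$^n$-complexes with $(n-2)$-connected universal cover are orientedly homotopy equivalent if and only if their fundamental triples are isomorphic.

Handle decompositions, general position, transversality and surgery are available for topological manifolds in our dimensions \cite{KS,FQ}. The constructions of Sections \ref{sect:families}--\ref{sect:sufficiency} are valid in both the topological and the smooth category, and $\mathrm{CAT}$ stands for $\mathrm{TOP}$ or $\mathrm{O}$ accordingly.

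\subsection{}
A finitely generated virtually free group $G$ is the fundamental group of a finite graph $\Gamma$ of finite groups \cite{DD}. We take it to be \emph{reduced}: the group of an edge which is not a loop is a proper subgroup of both adjacent vertex groups.

The Bass--Serre tree $T$ is locally finite, and every finite subgroup of $G$ fixes a vertex of $T$. Moreover, $H^j(G;\Z G)=0$ for $j\ge2$.

\subsection{}\label{subsection:swan}
A \emph{Swan complex} for a finite group $F$ is an oriented, finitely dominated PD$^n$-complex $X$ with an identification $\pi_1(X)=F$ and with $\wt X\simeq S^n$. A \emph{space form} is a Swan complex which is a closed manifold. Suppose that $F$ has a Swan complex. We use the following facts from \cite{Sw,W67,Mi}; see also \cite{Ham}.

\begin{itemize}
\item[(S1)] $F$ has cohomological period dividing $n+1$, and $H_n(F)\cong\Z/|F|$. The Sylow subgroups of $F$ are cyclic or generalised quaternion, so any two subgroups of the same prime order are conjugate. If $|F|$ is odd, the commutator subgroup of $F$ is cyclic.
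\item[(S2)] The class $[X]$ generates $H_n(F)$, and determines $X$ up to oriented homotopy equivalence inducing the identity on $F$. Every generator occurs, and is the class of a lens space if $F$ is cyclic. The covering space associated with a subgroup has class $\tr[X]$.
\item[(S3)] If $r>0$ is prime to $|F|$, the trivial module $\Z/r$ has finite projective dimension. The finiteness obstructions of the Swan complexes with classes $\mu$ and $r\mu$ differ by $\pm[\Z/r]\in\wt K_0(\Z F)$.
\item[(S4)] If $F$ has a space form, every involution in $F$ is central.
\end{itemize}

\subsection{}
Put $h(X)=[X,\mathrm{G/CAT}]$. Under Whitney sum this is the degree zero part of a cohomology theory. It is a finite group when $X$ is a Swan complex, because $n$ is odd. The normal invariants of $X$, if there are any, form an $h(X)$-torsor, compatibly with pulling back to finite covers.

The following lemma is well known (cf.\ \cite{MTW2}).

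\begin{lem}\label{lem:odd}
A finite Swan complex $X$ for a group $F$ of odd order has normal invariants, and each of them is realised by a homotopy equivalence from a closed manifold. This holds in both categories.
\end{lem}

\begin{proof}
The obstruction to reducing the Spivak fibration to a vector bundle is an element of finite order in $[X,B(\mathrm{G/O})]$. By the transfer, its $p$-part is detected on the cover associated with a Sylow $p$-subgroup. That cover is homotopy equivalent to a lens space or a sphere, so the obstruction vanishes. Finally, $L^h_n(\Z F)=0$ by Bak's theorem \cite{Bak}, since $n$ and $|F|$ are odd.
\end{proof}

\section{Necessity of the Realisation Conditions}\label{sect:necessity}

Let $M$ be an admissible manifold whose fundamental group $G$ is virtually free. The action of $G$ on $\wt M$ extends to the end compactification $\wh M$, and the ends of $\wt M$ correspond equivariantly to those of $T$.

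\begin{prop}\label{prop:free}
$\wh M$ is homeomorphic to $S^n$, and every finite subgroup of $G$ acts freely on it. Moreover, $G$ satisfies \emph{(a)}.
\end{prop}

\begin{proof}
Take a finite cover of $M$ whose fundamental group is free, of rank $r$. As free groups have no homology in degree $n$, this cover is homotopy equivalent to $\#_r\,S^1\times S^{n-1}$. It is therefore homeomorphic to that manifold, by \cite[Theorems 0.6 and 0.9]{KL}, or by the Poincar\'e conjecture if $r=0$. Hence $\wt M$ is the domain of discontinuity of a Schottky group, and $\wh M\cong S^n$.

Let $g$ have prime order $p$. Its fixed set consists of ends, so it is totally disconnected. By Smith theory, it is empty or consists of two points.

In the second case, $g$ acts freely on the complement $S^{n-1}\times\mathbb{R}$. It preserves the orientation and both ends, so it acts trivially on homology. The Gysin sequence gives $H^i(\Z/p)\cong H^{i+n}(\Z/p)$ for large $i$, which is false because $n$ is odd. So finite subgroups act freely.

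If an element $g\ne1$ of finite order had infinite centraliser, it would commute with an element of infinite order. It would then fix the axis of that element in $T$, and hence an end, which is impossible.
\end{proof}

\begin{prop}\label{prop:class}
The space forms $\wh M/G_v$ constitute a compatible family with class $[M]$.
\end{prop}

\begin{proof}
The family is compatible, with $\mu_e=[\wh M/G_e]$.

Choose a $G$-map $\phi\colon\wt M\to T$ transverse to the midpoints of the edges. It is proper. The preimage $S_e$ of the midpoint of $e$ is a compact hypersurface, which cuts $\wh M$ into two compact $G_e$-invariant manifolds $U_{e,v}$ and $U_{e,u}$. Here $u$ and $v$ are the ends of $e$, and $U_{e,v}$ is the side facing away from $v$. Let $Q_v$ be the preimage of the union of the half-edges at $v$. Then
\[
  M=\bigcup_v Q_v/G_v,\qquad
  \wh M/G_v=Q_v/G_v\cup\bigsqcup_{e\text{ at }v}U_{e,v}/G_e,\qquad
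  \wh M/G_e=U_{e,v}/G_e\cup U_{e,u}/G_e,
\]
where the unions run over representatives of orbits.

Extend a classifying map $M\to BG$ from each $S_e/G_e$ over the two manifolds which it bounds. Adding fundamental chains gives $\sum_v[\wh M/G_v]=[M]+\sum_e[\wh M/G_e]$ in $H_n(G)$.
\end{proof}

\section{Compatible Families}\label{sect:families}

In this section $G$ satisfies (a), and every vertex group has a space form. By (a), every non-trivial finite subgroup of $G$ has finite normaliser.

\subsection{}
We first show that, for each prime $p$, the edges whose groups have order divisible by $p$ form a rooted forest in $\Gamma$.

Let $P\le G$ have order $p$, and choose a vertex $w_P$ of $T$ fixed by $N_G(P)$. We can make these choices so that $w_{gPg^{-1}}=gw_P$. If $P\le G_v$, define the \emph{$p$-depth} of $v$ to be its distance from $w_P$. By (S1) this does not depend on $P$. It is $G$-invariant, so it descends to $\Gamma$.

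If $p$ divides $|G_e|$, the $p$-depths of the two ends of $e$ differ by one. We say that $e$ \emph{enters} the deeper end \emph{at $p$}. In particular, $e$ is not a loop of $\Gamma$.

\begin{lem}\label{lem:structure}
At most one edge of $\Gamma$ enters a given vertex at $p$. Every edge group is cyclic of odd order. If $e$ enters $v$ at $p$, then
\begin{itemize}
\item[(i)] $G_v$ has odd order and is not cyclic;
\item[(ii)] the Sylow $p$-subgroup $S$ of $G_e$ acts freely on the non-trivial cosets in $G_v/G_e$, and is a Sylow subgroup of $G_v$;
\item[(iii)] $I\otimes\Z_{(p)}$ is projective over $\Z_{(p)}G_v$, where $I=\ker(\Z[G_v/G_e]\to\Z)$.
\end{itemize}
\end{lem}

\begin{proof}
We work in $T$. Let $e$ enter $v$ at $p$, and let $P\le G_e$ have order $p$. Then $e$ is the first edge of the geodesic from $v$ to $w_P$. Since the subgroups of order $p$ in $G_v$ are conjugate, the edges entering $v$ at $p$ form a single $G_v$-orbit. This proves the first assertion.

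The group $N_{G_v}(P)$ fixes $v$ and $w_P$, so
\begin{equation}\label{eqn:normaliser}
   N_{G_v}(P)\le G_e .
\end{equation}
As $\Gamma$ is reduced, $P$ is not normal in $G_v$. By (S4), $p\ne2$, so all edge groups have odd order. An involution in $G_v$ would be central, and so would lie in $G_e$ by \eqref{eqn:normaliser}. This proves (i).

If $G_e$ were not abelian, we could choose $p$ and $P$ with $P$ in its commutator subgroup. Let $v$ be the vertex which $e$ enters at this prime. The commutator subgroup of $G_v$ is cyclic, so $P$ would be normal in $G_v$. Hence $G_e$ is abelian, and therefore cyclic.

If $P$ fixes the coset $gG_e$, then $g^{-1}Pg\le G_e$. So $g$ normalises $P$, and $g\in G_e$ by \eqref{eqn:normaliser}. Thus $S$ acts freely on the other cosets, and $[G_v:G_e]\equiv1\bmod|S|$. This proves (ii). It also shows that $I$ is free over $\Z S$, which proves (iii).
\end{proof}

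\subsection{}
The forests allow us to adjust the space forms one prime and one vertex at a time.

\begin{lem}\label{lem:exists}
There is a compatible family. It may be chosen smooth if every $G_v$ has a smooth space form.
\end{lem}

\begin{proof}
Start with any space forms $M_v$. For each prime $p$, treat the vertices in order of increasing $p$-depth.

Suppose that $e$ joins $u$ to $v$ and enters $v$ at $p$. Both $\tr[M_u]$ and $\tr[M_v]$ generate $H_n(G_e)$. Choose $r>0$, prime to $p$, such that $r\tr[M_v]$ and $\tr[M_u]$ have the same $p$-part, and such that $r\equiv1$ modulo the prime-to-$p$ part of $|G_v|$.

Replacing $[M_v]$ by $r[M_v]$ affects no other prime. So it suffices to show that $r[M_v]$ is the class of a smooth space form. By (S3) and Lemma \ref{lem:odd}, this follows if $[\Z/r]=0$ in $\wt K_0(\Z G_v)$. Consider the exact sequence
\[
   0\longrightarrow I/rI\longrightarrow(\Z/r)[G_v/G_e]\longrightarrow\Z/r\longrightarrow0 .
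\]
We show that each of the first two modules is the cokernel of an endomorphism of a finitely generated free module. As the cokernels are finite, these endomorphisms are injective, so all three classes vanish.

If $c$ generates $G_e$, then $\Z/r\cong\Z G_e/(1+c+\dots+c^{r-1})$. Inducing up to $G_v$ settles the middle module.

The group $\wh H^0(G_v;\End_\Z I)$ is killed by $|G_v|$, and has no $p$-torsion by Lemma \ref{lem:structure}(iii). So it is killed by $r-1$. Hence multiplication by $r-1$ on $I$ factors as $\beta\alpha$ through a finitely generated free module. The map $\alpha$ induces an isomorphism from $I/rI=\operatorname{coker}(1+\beta\alpha)$ to $\operatorname{coker}(1+\alpha\beta)$, with inverse induced by $-\beta$.
\end{proof}

\begin{lem}\label{lem:normal}
Every compatible family can be replaced by one with the same classes $[M_v]$ and the following property. For each edge $e$, with ends $u$ and $v$, there is an oriented homotopy equivalence $\wt M_v/G_e\to\wt M_u/G_e$ which induces the identity on $G_e$ and whose normal invariant has order prime to $|G_e|$.
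\end{lem}

\begin{proof}
Let $X_v$ be the Swan complex underlying $M_v$, and let $X_e$ be a Swan complex with class $\mu_e$. By (S2), for each end $v$ of $e$ there is a map $X_e\to X_v$ which lifts to an oriented homotopy equivalence onto the cover associated with $G_e$.

The manifold structures at the two ends of $e$ pull back to two normal invariants of $X_e$. Let $\delta_e\in h(X_e)$ be their difference. We must make the $p$-part of $\delta_e$ vanish for every $p$ dividing $|G_e|$.

Let $e$ enter $v$ at $p$. Since $I_{(p)}=I\otimes\Z_{(p)}$ is projective,
\[
  H_*(X_v;I_{(p)})=H_*(S^n)\otimes(I_{(p)})_{G_v}.
\]
The coinvariants here are torsion-free and rationally zero, so they vanish. Hence $X_e\to X_v$ is a $\Z_{(p)}$-homology equivalence, and $h(X_v)\to h(X_e)$ is bijective on $p$-parts.

So we can kill the $p$-part of $\delta_e$ by changing the normal invariant of $X_v$ by a $p$-primary element. Since $|G_v|$ is odd, Lemma \ref{lem:odd} realises the new normal invariant by a manifold. We do this for each $p$, in order of increasing $p$-depth. No step disturbs an earlier one.
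\end{proof}

\begin{lem}\label{lem:unique}
The class $\mu$ of a compatible family determines each $[M_v]$.
\end{lem}

\begin{proof}
Localise at a prime $p$, and call a vertex a root if no edge enters it at $p$. Suppose that $e$ enters $v$. By Lemma \ref{lem:structure}(ii), the inclusion and the transfer are isomorphisms between $H_n(G_e)$ and $H_n(G_v)$, and the image of $\mu_e$ is $[G_v:G_e][M_v]=[M_v]$.

So $\mu$ is the sum of the classes at the roots. By the Mayer--Vietoris sequence of $\Gamma$, the direct sum of the groups $H_n(G_w)$ over the roots $w$ injects into $H_n(G)$. Thus $\mu$ determines the classes at the roots, and compatibility determines the others.
\end{proof}

\section{Sums along Finite Subgroups}\label{sect:sum}

\subsection{}
If $N$ is admissible, then $H_k(\wt N)=H_{k+1}(\wt N)=0$, since $k+1\le n-2$. So disjoint $k$-cycles in $\wt N$ have a linking number. It is invariant under $\pi_1(N)$, and
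\[
   \lk(y,x)=\varepsilon\lk(x,y),\qquad\varepsilon=(-1)^{k+1}.
\]

Let $L$ be a space form for a cyclic group $C$ of odd order, and choose a handle decomposition. Let $W_+$ be the union of the handles of index at most $k$, and let $W_-$ be the union of the others. Dually, $W_-$ also consists of handles of index at most $k$. Let $\Sigma$ be the common boundary.

The manifolds $W_+$, $W_-$ and $\Sigma$ have fundamental group $C$ and $(k-1)$-connected universal covers. The $\Z C$-modules $\Lambda_\pm=H_k(\wt W_\pm)$ are free abelian of finite rank, and linking in $\wt L$ identifies each with the $\Z$-dual of the other.

The Mayer--Vietoris sequence gives
\[
    H_k(\wt\Sigma)=\Lambda_+\oplus\Lambda_- .
\]
We call the elements of the summand $\Lambda_+$ \emph{longitudes} of $\wt W_+$. They bound in $\wt W_-$, and we also call them \emph{meridians} of $\wt W_-$. The same terms apply with the signs exchanged.

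A cancelling pair of handles of indices $k$ and $k+1$ adds a free summand to $\Lambda_+$. So we can arrange that
\[
   \Lambda_+=\Lambda\oplus\Phi,\qquad\text{with $\Phi$ free and an epimorphism }\pi\colon\Phi\to\Lambda .
\]
We then call $L=W_+\cup W_-$ a \emph{splitting} of $L$.

For a finite group $D$, write $\Nm_D=\sum_{d\in D}d$. A $\Z D$-map between lattices is a \emph{norm} if it equals $\Nm_D\kappa=\sum_d d\kappa d^{-1}$ for some additive map $\kappa$. Maps which factor through a free module are norms, and so is $|D|$ times any $\Z D$-map.

\begin{lem}\label{lem:sublattice}
Let $|C|=a_+a_-$, with $a_+$ and $a_-$ coprime. There are submodules $R_\pm\le\Lambda_\pm$, each the annihilator of the other, with the following property. If $D\le C$ has order dividing $a_\pm$, then $\Lambda_\pm$ has a $\Z D$-endomorphism $\tau$ such that $\tau(R_\pm)=0$ and $1-\tau$ is a norm.
\end{lem}

\begin{proof}
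Define an epimorphism $q\colon\Lambda\oplus\Phi\to\Lambda$ by $q(x,y)=a_-x+\pi(y)$. Let $R_+$ be its kernel, and let $R_-$ be the annihilator of $R_+$. As $R_+$ is a direct summand over $\Z$, it is the annihilator of $R_-$.

Suppose that $|D|$ divides $a_+$. Choose $b$ with $ba_-\equiv1\bmod a_+$, and put $\tau(x,y)=(bq(x,y),0)$. Then $\tau(R_+)=0$, and
\[
   (1-\tau)(x,y)=\big((1-ba_-)x,0\big)+\big(-b\pi(y),y\big)
\]
is a sum of two norms.

Suppose that $|D|$ divides $a_-$. Then $q$ is a norm, say $q=\Nm_D\kappa$. Since $q$ splits over $\Z$, we have $\kappa=q\kappa'$ for some additive endomorphism $\kappa'$ of $\Lambda_+$. Thus $q=q\circ\Nm_D\kappa'$, so $1-\Nm_D\kappa'$ has image in $R_+$. Take $\tau$ to be its transpose.
\end{proof}

\subsection{}
Let $W$ be one of $W_\pm$, and let $N$ be admissible.

\begin{dfn}
An orientation-preserving, $\pi_1$-injective embedding $j\colon W\to N$ is \emph{untwisted} if, for all disjoint $k$-cycles $x,y$ in $\wt W$, the linking number of $\tilde\jmath x$ and $\tilde\jmath y$ in $\wt N$ equals that of $x$ and $y$ in $\wt L$.
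\end{dfn}

This property is unaffected by isotopy of the lift $\tilde\jmath$.

\begin{lem}\label{lem:untwisted}
Let $X$ be another space form for $C$. Suppose that there is an oriented homotopy equivalence $f\colon X\to L$ which induces the identity on $C$ and whose normal invariant has order prime to $|C|$. Then there is an untwisted embedding $W\to X$ inducing the identity on $C$.
\end{lem}

\begin{proof}
The reduced homology of the complement of a point in $L$ is killed by $|C|$. So the normal invariant of $f$ vanishes on this complement, and comes from $\pi_n(\mathrm{G/CAT})$.

In the topological case this group is zero. In the smooth case its elements are normal invariants of homotopy spheres, because $n$ is odd. Connected sum with a homotopy sphere does not affect our problem, since $W$ can be moved off a disc. So we may assume that the normal invariant is trivial.

By the surgery exact sequence, $X$ is $h$-cobordant to the manifold $L'$ obtained from $L$ by the action of an element of $L^h_{n+1}(\Z C)$. In Wall's construction \cite[Theorem 5.8]{W}, one forms $L'$ by surgery on $k$-spheres, obtained from small trivial spheres by finger moves along arcs. All of this takes place in a regular neighbourhood $U$ of a graph in $L$.

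After an isotopy, $W$ misses $U$. Since $k\ge2$, every $k$-cycle in $\wt W$ bounds in the complement of the preimage of $U$. So the resulting embedding $W\to L'$ is untwisted.

The $h$-cobordism $Z$ from $L'$ to $X$ can be built from handles of indices $2$ and $3$. As $k+2<n$, we can move $W$ off their attaching spheres, and so obtain an embedding $W\times[0,1]\to Z$.

Let $x,y$ be disjoint $k$-cycles in $\wt W$. Cap off $x\times[0,1]$ and $y\times[0,1]$ in both ends of $\wt Z$. Up to sign, the intersection number of the resulting cycles is the difference of the linking numbers in the two ends. It is zero because $H_{k+1}(\wt Z)=0$. So the embedding $W\to X$ is untwisted.
\end{proof}

\subsection{}
Involutions in the fundamental group require one further observation.

\begin{lem}\label{lem:parity}
Let $N$ be admissible, let $t\in\pi_1(N)$ be an involution, and let $x\colon S^k\to\wt N$ have image disjoint from that of $tx$. Then $\lk(x,tx)$ is even.
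\end{lem}

\begin{proof}
Extend $x$ to a map $u\colon D^{k+1}\to\wt N$. Let $Q$ be the space of unordered pairs of distinct points of $D^{k+1}$. It is an $(n+1)$-manifold with boundary, and $u$ maps it to the symmetric square of $\wt N$.

Since $t$ acts freely, the pairs $\{z,tz\}$ form a closed subset of the symmetric square which misses the diagonal and is a submanifold of codimension $n$. Its preimage in $Q$ is compact. Hence its mod $2$ intersection number with $\partial Q$ is zero.

This number counts the pairs $(z,z')\in S^k\times D^{k+1}$ with $tx(z)=u(z')$. So it is $\lk(x,tx)$ modulo $2$.
\end{proof}

\subsection{}
We now construct the sum. Let $N$ be an admissible manifold, or the disjoint union of two. Let $L=W_+\cup W_-$ be a splitting, and let $j_\pm\colon W_\pm\to N$ be disjoint untwisted embeddings, into different components if there are two. Put
\[
   M=\big(N\setminus\intr(j_+W_+\cup j_-W_-)\big)\big/\big(j_+(z)\sim j_-(z),\ z\in\Sigma\big).
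\]

This is a closed oriented manifold, because $W_+$ and $W_-$ induce opposite orientations on $\Sigma$. The handlebodies have spines of codimension at least $3$. So, by van Kampen's theorem, $G=\pi_1(M)$ is the HNN extension or amalgamated product over $C$ determined by $j_\pm$.

Making the same identification in $N$ gives the space $M\cup_\Sigma L$, whose fundamental group is also $G$. Hence
\begin{equation}\label{eqn:class}
     [M]=[N]-[L]\quad\text{in }H_n(G).
\end{equation}

\begin{thm}\label{thm:sum}
Suppose that $G$ is virtually free and that every non-trivial subgroup of $C$ has finite normaliser in $G$. Then $j_\pm$ can be changed by regular homotopies so that $M$ is admissible.

Suppose also that finitely many further untwisted embeddings into $N$ are given, of halves of splittings of other space forms, all disjoint from $j_\pm$. Then these can be left undisturbed, and they are untwisted as embeddings into $M$.
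\end{thm}

\begin{proof}
Let $T'$ be the Bass--Serre tree of this decomposition of $G$ over $C$. The space $\wt M$ is a union of pieces, one for each vertex of $T'$.

A piece $V$ is obtained from the universal cover $\wt N$ of a component of $N$ by removing the interiors of the lifts $W_s$ of the handlebodies. The indices $s$ correspond to the edges of $T'$ at the given vertex. Each $W_s$ is a copy of $\wt W_+$ or $\wt W_-$, and we call the sign its \emph{type}.

Write $\Sigma_s=\partial W_s$ and $\Lambda_s=H_k(W_s)$, and let $G_s$ be the stabiliser of $W_s$. Let $\bar s$ index the lift of the opposite type which was removed from the piece on the other side of $\Sigma_s$.

\smallskip
\textbf{Step 1: Stabilisers.} Let $P\le C$ have prime order $p$. Since $C$ is cyclic, $N_G(P)$ acts transitively on the edges of $T'$ fixed by $P$. Since $N_G(P)$ is finite, it fixes a vertex of the fixed tree of $P$.

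So this fixed tree is a star, and its centre is the end of the same type for each of its edges. Assign $p$ to that type, choosing either type if the star has only one edge. Let $|C|=a_+a_-$ be the resulting factorisation into coprime factors.

Let $s\ne s'$ be at the same vertex. If a subgroup of order $p$ fixes both, then this vertex is the centre of its star. Therefore
\begin{equation}\label{eqn:divides}
   |G_s\cap G_{s'}|\ \text{ divides }\ a_\pm\quad\text{if $s$ has type }\pm .
\end{equation}
Lemma \ref{lem:sublattice} now provides submodules $R_s\le\Lambda_s$. They are permuted by $G$, and $R_{\bar s}$ is the annihilator of $R_s$.

\smallskip
\textbf{Step 2: Finger moves.} For $s\ne s'$, linking in $\wt N$ defines a pairing $\lambda_{ss'}\colon\Lambda_s\times\Lambda_{s'}\to\Z$. We shall arrange that
\begin{equation}\label{eqn:goal}
    \lambda_{ss'}(R_s,\Lambda_{s'})=0=\lambda_{ss'}(\Lambda_s,R_{s'})\qquad\text{for all }s\ne s'.
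\end{equation}
A basis of $\Lambda_s$ bounds compact chains, so $\lambda_{ss'}\ne0$ for only finitely many orbits of pairs. We treat these orbits one at a time.

Fix a pair, and put $\lambda=\lambda_{ss'}$ and $D=G_s\cap G_{s'}$. Let $H$ be the stabiliser of the unordered pair $\{s,s'\}$. It contains $D$ with index $1$ or $2$.

Identify $B=\Hom_\Z(\Lambda_s\otimes\Lambda_{s'},\Z)$ with the group of $\varepsilon$-symmetric forms on $\Lambda_s\oplus\Lambda_{s'}$ which vanish on both summands. Then $H$ acts on $B$ and fixes $\lambda$. Let $B'\le B$ be the $H$-submodule of forms satisfying \eqref{eqn:goal}.

Take $k$-handles $\alpha$ of $W_s$ and $\beta$ of $W_{s'}$. Push a finger of $\alpha$ through $\beta$, along an arc which projects to an embedded arc in $N$ and otherwise avoids all the handlebodies, including the further ones. Do this equivariantly.

The move changes $\lambda$ by $\pm\Nm_H(\alpha^*\otimes\beta^*)$, with either sign available. Here $\alpha^*$ records the coefficient of $\alpha$ in a cellular cycle, and likewise for $\beta^*$. The move changes no pairing outside the orbit of $\{s,s'\}$. Each lift only crosses other lifts, so it moves by an isotopy, and $j_\pm$ remain untwisted.

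The cellular cycles form a direct summand of the cellular chains, so the forms $\alpha^*\otimes\beta^*$ generate $B$. Hence we can change $\lambda$ by any element of $\Nm_HB$, and it suffices to prove that
\begin{equation}\label{eqn:suffices}
    \lambda\in B'+\Nm_HB .
\end{equation}

By \eqref{eqn:divides}, Lemma \ref{lem:sublattice} gives $\Z D$-endomorphisms $\tau$ of $\Lambda_s$ and $\tau'$ of $\Lambda_{s'}$. The form $\lambda'(x,y)=\lambda(\tau x,\tau'y)$ lies in $B'$, and
\[
   (\lambda-\lambda')(x,y)=\lambda\big((1-\tau)x,y\big)+\lambda\big(\tau x,(1-\tau')y\big).
\]
As $1-\tau$ and $1-\tau'$ are norms, $\lambda-\lambda'=\Nm_D\varphi$ for some $\varphi\in B$. This proves \eqref{eqn:suffices} if $H=D$.

Otherwise, since $|D|$ is odd, $H$ contains an involution $t$ exchanging $s$ and $s'$. Then
\[
    2\lambda=(1+t)\lambda=(1+t)\lambda'+\Nm_H\varphi\ \in\ B'+\Nm_HB .
\]
Identify $B$ with the bilinear forms on $\Lambda_s$ by sending $\psi$ to $\psi(x,ty)$. Then $t$ acts as $\varepsilon$ times transposition.

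Every element of $\Lambda_s$ is spherical, so $\lambda(x,tx)$ is always even, by Lemma \ref{lem:parity}. An $\varepsilon$-symmetric integer matrix with even diagonal has the form $A+\varepsilon A^{\mathrm{T}}$. Hence $\lambda=(1+t)\psi$ for some $\psi\in B$, and
\[
    |D|\lambda=\Nm_D\lambda=\Nm_H\psi .
\]
Since $|D|$ is odd, \eqref{eqn:suffices} follows in this case too.

\smallskip
\textbf{Step 3: Homology.} By general position, each piece $V$ is $(k-1)$-connected. Since $H_k(\wt N)=H_{k+1}(\wt N)=0$, excision and duality give
\[
    H_k(V)\cong H_{k+1}(\wt N,V)\cong\bigoplus_s\Hom_\Z(\Lambda_s,\Z)=\bigoplus_s\Lambda_{\bar s}.
\]
This isomorphism sends a cycle to its linking numbers with the classes in the $\Lambda_s$. The summand $\Lambda_{\bar s}$ consists of the meridians of $W_s$.

Let $x\in\Lambda_s$ be a longitude on $\Sigma_s$. In $\wt L$ it has linking number zero with every cycle in the interior of $W_s$. As the embedding is untwisted, the same holds in $\wt N$. So in $H_k(V)$ we have
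\[
     x=\sum_{s'\ne s}m_{s'},
\]
where $m_{s'}\in\Lambda_{\bar s'}$ is the meridian of $W_{s'}$ given by the functional $\lambda_{ss'}(x,\,\cdot\,)$. By \eqref{eqn:goal}, each $m_{s'}$ lies in $R_{\bar s'}$, and all of them vanish if $x\in R_s$.

Now let $m$ be a meridian of $W_s$. In the piece $V'$ on the other side of $\Sigma_s$, it is a longitude of $W_{\bar s}$. So it is homologous in $V'$ to a sum of meridians $m_{s'}\in R_{\bar s'}$, with $s'\ne\bar s$. In the piece beyond $\Sigma_{s'}$, the class $m_{s'}$ is a longitude lying in $R_{\bar s'}$, so it bounds there. Consequently,
\begin{equation}\label{eqn:bounds}
   \text{every meridian of $W_s$ bounds in the part of $\wt M$ beyond $\Sigma_s$.}
\end{equation}

The pieces are glued in the pattern of a tree, along $(k-1)$-connected hypersurfaces. So $\wt M$ is $(k-1)$-connected, and $H_k(\wt M)$ is generated by the images of the groups $H_k(V)$. These are generated by meridians, so $\wt M$ is $k$-connected by \eqref{eqn:bounds}.

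For $2\le j\le k$, Poincar\'e duality now gives
\[
    H_{n-j}(\wt M)\cong H^j(M;\Z G)\cong H^j(G;\Z G)=0 .
\]
Hence $\wt M$ is $(n-2)$-connected.

\smallskip
\textbf{Step 4: The further embeddings.} Let $x,y$ be disjoint $k$-cycles in a lift of one of the further handlebodies, inside the piece $V$. Choose a chain in $\wt N$ with boundary $x$.

Its part in $V$ has boundary $x$ plus a sum of meridians. By \eqref{eqn:bounds}, we can cap off these meridians in $\wt M$ without meeting $y$. So $x$ and $y$ have the same linking number in $\wt M$ as in $\wt N$.
\end{proof}

\section{Sufficiency of the Realisation Conditions}\label{sect:sufficiency}

\begin{proof}[Proof of Theorem B]
Necessity follows from Propositions \ref{prop:free} and \ref{prop:class}, and the assertion about the classes $[M_v]$ is Lemma \ref{lem:unique}.

Conversely, let $G$ satisfy (a), and take a compatible family with class $\mu$. We may assume that it has the property in Lemma \ref{lem:normal}. By Lemma \ref{lem:structure}, the edge groups are cyclic of odd order.

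For each edge $e$, with ends $u$ and $v$, put $L_e=\wt M_u/G_e$, so that $[L_e]=\mu_e$. Choose a splitting $L_e=W_{e,+}\cup W_{e,-}$. The inclusion $W_{e,+}\to\wt M_u/G_e$ is untwisted, and Lemma \ref{lem:untwisted} gives an untwisted embedding $W_{e,-}\to\wt M_v/G_e$.

The handlebodies have spines of dimension at most $k$, and $2k<n$. So, after isotopies, the composites of all these embeddings with the covering projections are pairwise disjoint embeddings into $\bigsqcup_vM_v$. They are untwisted, since the universal covers have not changed, and they induce the inclusions of the edge groups.

Now apply Theorem \ref{thm:sum} to the edges one at a time. The group produced at each stage is the fundamental group of a subgraph of groups. It is a subgroup of $G$, so it satisfies the hypotheses of the theorem. The embeddings belonging to the remaining edges stay untwisted.

We end with an admissible manifold $M$ whose fundamental group is $G$. By \eqref{eqn:class},
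\[
   [M]=\sum_v[M_v]-\sum_e[L_e]=\mu .
\]
If the given $M_v$ are smooth, every step can be carried out smoothly.
\end{proof}

\begin{proof}[Proof of Theorem A]
Necessity is Proposition \ref{prop:free}. Conversely, a free action of a finite group on $S^n$ preserves orientation, because $n$ is odd. So (b) provides a space form for each vertex group. Lemma \ref{lem:exists} gives a compatible family, smooth under the additional hypothesis, and Theorem B applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mtw}]
The conditions are necessary by Theorem A, (S1) and (S4).

By \cite{MTW3}, a finite group $F$ whose subgroups of order $p^2$ or $2p$ are all cyclic acts freely and smoothly on $S^n$ whenever $n+1\ge 6$ is divisible by twice the Artin exponent of $F$. Choose an odd $n\ge5$ for which this holds for all the vertex groups, and apply Theorem A.
\end{proof}

\section{Decomposition as Connected Sum}\label{sect:connsum}

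We use two results from \cite{BBH}, the first of which is the splitting theorem of \cite{BB}. A PD$^n$-complex with $(n-2)$-connected universal cover whose fundamental group is a non-trivial free product is a non-trivial connected sum of two such complexes. If such a complex is orientable and indecomposable, and $n$ is odd, then it is aspherical or has virtually free fundamental group.

The passage from a manifold to its summands is a standard surgery argument (cf.\ \cite{Ca}).

\begin{lem}\label{lem:summand}
If a connected sum $X_1\#X_2$ of oriented PD$^n$-complexes is homotopy equivalent to a closed manifold, then so are $X_1$ and $X_2$.
\end{lem}

\begin{proof}
Put $G_i=\pi_1(X_i)$. The images of the finiteness obstructions of $X_1$ and $X_2$ in $\wt K_0(\Z[G_1*G_2])$ have sum zero. Projecting onto each factor shows that both vanish.

Make the homotopy equivalence transverse to the separating sphere. The resulting normal map onto $S^{n-1}$ bounds, so its obstruction in $L_{n-1}(\Z)=\pi_{n-1}(\mathrm{G/TOP})$ vanishes. After a normal bordism, the preimage is a sphere.

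Capping off gives degree one normal maps onto $X_1$ and $X_2$. The images of their surgery obstructions in $L^h_n(\Z[G_1*G_2])$ have sum zero. Since $L_n(\Z)=0$, projecting onto each factor shows that both obstructions vanish.
\end{proof}

\begin{proof}[Proof of Theorem C]
\textbf{(i)} Let $M$ be admissible. By the results quoted and Grushko's theorem, $M\simeq X_0\#X_1\#\dots\#X_m$, where $X_0$ has $(n-2)$-connected universal cover and virtually free fundamental group, and the other summands are aspherical. Each $X_i$ is homotopy equivalent to a manifold by Lemma \ref{lem:summand}, so Theorem A applies to $\pi_1(X_0)$.

The converse follows from Theorem A, since a connected sum of admissible manifolds is admissible.

\smallskip
\textbf{(ii)} By the same argument, it suffices to consider an admissible manifold whose fundamental group $G$ is virtually free and is not a non-trivial free product.

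If some edge group is non-trivial, then by Lemma \ref{lem:structure} some vertex group $F$ has odd order and is not cyclic. Its Sylow subgroups are cyclic, so by Burnside's transfer theorem one of them, $S$, has $d=[N_F(S):C_F(S)]>1$. The cohomological period of $F$ is divisible by $2d$ \cite{Sw2}. So the odd number $d$ divides $n+1$, contrary to hypothesis.

Hence all edge groups are trivial, and $G$ is finite or infinite cyclic. In the first case the manifold is a space form. In the second it has the fundamental triple of $S^1\times S^{n-1}$.

\smallskip
\textbf{(iii)} Let $q$ be an odd prime dividing $n+1$. Choose a prime $p\equiv1\bmod q$, and let $A=\Z/p\rtimes\Z/q$ be the non-abelian group of order $pq$.

By Petrie's theorem \cite{Pe}, $A$ acts freely on $S^{2q-1}$. Taking joins gives a free action on $S^n$, and Lemma \ref{lem:odd} then gives a smooth space form for $A$.

Put $G=A*_{\Z/q}A$. Distinct conjugates of $\Z/q$ in $A$ meet trivially. So, in the Bass--Serre tree, an element of order $q$ fixes exactly one edge, and an element of order $p$ fixes exactly one vertex. Hence $G$ satisfies (a). By Theorem A, it is the fundamental group of a smooth admissible $n$-manifold.

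The tree has constant valence $p$, so $G$ has infinitely many ends. In any action of $G$ on a tree with trivial edge stabilisers, each copy of $A$ fixes a vertex. These vertices coincide, because $\Z/q$ fixes the path between them. So $G$ is not a non-trivial free product.
\end{proof}

\end{document}
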